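\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Sequential Submodular Maximization:\\ An Elementary Proof of the $1-1/e$ Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sequential submodular maximization, $n$ items are ordered so as to maximize a weighted sum of monotone submodular functions of the prefixes. Asadpour, Niazadeh, Saberi, and Shameli proved that the problem has a $(1-1/e)$-approximation algorithm and that improving this ratio is NP-hard. They derive the first statement from continuous greedy and matroid rounding, and the second from Feige's theorem, which rests on the PCP theorem.

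We prove both statements from first principles. For the first, we analyze a known greedy procedure with a single recurrence, in which each of $n$ rounds closes a $1/n$ fraction of the gap to the optimum. The argument takes about a page, includes the sampling error, and gives $1-1/e$ with no loss of $\epsilon$. For the second, we give a direct deterministic reduction from SAT that uses no probabilistically checkable proofs.
\end{abstract}

\section{Introduction}

An online store shows its products in a ranked list, and each shopper reads only the top part of that list. Suppose that a fraction $\lambda_k$ of the shoppers read $k$ products, and that such a shopper buys something from a set $S$ with probability $f_k(S)$. When products are substitutes, $f_k$ is monotone and submodular. \citet{ANSS} formalize the search for the ranking with the most purchases as follows.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
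\begin{problem}[Sequential Submodular Maximization]\label{pbm}
The input consists of weights $\lambda_1,\dots,\lambda_n\ge0$ and monotone submodular functions $f_1,\dots,f_n:2^{[n]}\to\mathbb{R}_{\ge0}$. Output a possibly random permutation $\pi$ of $[n]$ that maximizes the expectation of
\[
F(\pi)=\sum_{k=1}^n\lambda_k f_k(\{\pi_1,\dots,\pi_k\}).
\]
\end{problem}
\end{minipage}}
\end{center}

We write $\OPT=\max_\pi F(\pi)$. The main theorem of \citet[Theorem~1]{ANSS} says that $1-1/e$ is the best ratio attainable in polynomial time. Its proof consists of two reductions, and most of the work lies in the results they invoke: the matroid algorithm of \citet{CCPV} and the hardness of maximum coverage \citep{Feige}. This paper proves the theorem without either result. Beyond basic probability and algebra, we assume only the NP-completeness of SAT and the existence of a prime between $k$ and $2k$.

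\subsection{Overview of Technical Contributions}

\paragraph{The approximation guarantee.}
We greedily fill a table that has one row per position, and then read one random cell from each row. For the analysis, we choose those random cells \emph{before} the table is filled. The output is then a single growing set, to which the usual greedy argument applies. With $n-1$ columns, each column multiplies the gap to the optimum by at most $1-1/n$, up to sampling error. Guessing one entry of the optimal ranking contributes the same factor. The gap therefore ends near $(1-1/n)^n$, as in \citet{NWF}. This is far enough below $1/e$ that a variance bound disposes of the sampling error. Section~\ref{sec:alg} uses no matroid exchange, continuous-time process, rounding theorem, or tail inequality.

\paragraph{The hardness.}
A reader willing to cite Feige's theorem, as the original proof does, needs only Section~\ref{sec:alg}. Section~\ref{sec:hard} removes that citation too. We encode each satisfying assignment of a formula as a set of items, and write down a function that is large on these sets. The function can violate submodularity, but only at pairs of items lying in two encoded sets. The new step is to repair all these violations by subtracting one small supermodular term.

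\subsection{Related Work}

Our procedure is the \textsc{TabularGreedy} algorithm of \citet{GKS} with one row filled in advance. They also model ranking with limited attention by allowing an item to occupy several positions. Their analysis treats the outer loop as a greedy algorithm with errors for an auxiliary function. It treats the inner loop by a second greedy guarantee and a bound on the chance that two rows choose the same column. With $C$ columns it gives the ratio $1-(1-1/C)^C-\binom n2/C$, before sampling errors. This stays below $1-1/e$ and is vacuous for our choice $C=n-1$.

We replace that analysis by comparing each choice with the state at the \emph{end} of its round. This device goes back to \citet{FNW}, and \citet{BV} use it within continuous greedy. Guessing an element to remove a loss of $\epsilon$ is also standard; see \citet{FW}. Thus the contribution of Section~\ref{sec:alg} is a short analysis assembled from known ideas.

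There are three other notable alternatives to continuous greedy, all of which handle general matroids. The local search of \citet{FW} reaches exactly $1-1/e$, and requires the design, estimation, and convergence analysis of a potential function. The deterministic version of \citet{BF} loses $\epsilon$ and takes time exponential in $1/\epsilon$. The Poisson process of \citet{GKSS} is very simple to state. It uses gradients of the multilinear extension and a continuous-time analysis, and gives $(1-\epsilon)(1-1/e)$. To obtain the present theorem from it, one must also estimate the gradients and remove $\epsilon$.

On the hardness side, hiding one good set in a symmetric function is the idea behind the query lower bound of \citet{NW}. \citet{DVa} turn such bounds into computational hardness by using list-decodable codes, and we follow their plan. They start from formulas with at most one solution, so their conclusion is $\mathrm{NP}=\mathrm{RP}$. To conclude $\mathrm{P}=\mathrm{NP}$, we allow arbitrarily many solutions. Submodular functions with many planted sets appear in \citet{DVb}; our correction term handles sets that are close to several planted sets at once. The decoder is due to \citet{Sudan} and \citet{RR}, and we reproduce its proof in the appendix.

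\citet{ANSS} also study group constraints. We do not treat that variant, for which \citet{TY} give improved guarantees.

\section{Sequential Submodular Maximization with a Greedy Table}\label{sec:alg}

Assume $n\ge2$. Let the pair $(i,j)$ stand for showing item $j$ in position $i$. For $A\subseteq[n]\times[n]$, define, as in \citet{ANSS},
\[
G(A)=\sum_{k=1}^n\lambda_kf_k(A^k),\qquad A^k=\{j:(i,j)\in A\text{ for some }i\le k\}.
\]
Write $G(v\mid A)=G(A\cup\{v\})-G(A)$. A \emph{placement} is a set with at most one pair for each position; items may repeat. Given a placement $A$, let $\pi(A)$ list its items in order of first appearance, followed by all remaining items.

The algorithm keeps a table with $n$ rows and $n-1$ columns. Each cell in row $i$ is empty or holds a pair $(i,j)$. To \emph{draw} a placement, choose a uniformly random cell in each row, independently, and collect the pairs found there.

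\begin{algorithm}[ht]
\caption{Greedy Table with One Guessed Entry}\label{alg}
\begin{algorithmic}[1]
\For{each pair $s=(i_0,j_0)\in[n]\times[n]$}
  \State Start with an empty table, and write $s$ in every cell of row $i_0$.
  \For{$c=1,\dots,n-1$}
    \For{each row $i\ne i_0$}
      \State Draw $m=8n^5$ independent placements $A_1,\dots,A_m$, ignoring row $i$.
      \State Write in cell $(i,c)$ a pair $v\in\{i\}\times[n]$ that maximizes $\frac1m\sum_{l}G(v\mid A_l)$.
    \EndFor
  \EndFor
  \State Draw one final placement from the full table.
\EndFor
\State Return $\hat\pi=\pi(A)$, where $A$ maximizes $G$ among the $n^2$ final placements.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[\citealp{ANSS}]\label{thm}
The following hold for Problem~\ref{pbm}.
\begin{enumerate}
\item[(a)] Given value oracles for the $f_k$, a permutation $\hat\pi$ with $\E[F(\hat\pi)]\ge(1-1/e)\OPT$ can be found in polynomial time.
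\item[(b)] For any fixed $\epsilon>0$, a deterministic polynomial-time $(1-1/e+\epsilon)$-approximation algorithm would imply $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

We prove (a) for Algorithm~\ref{alg}. We prove (b) even for algorithms that are given circuits computing the $f_k$. As usual, the conclusion of (b) for randomized algorithms is $\mathrm{NP}=\mathrm{RP}$.

\subsection{Analyzing Algorithm~\ref{alg}}

If $\OPT=0$ there is nothing to prove. The algorithm is invariant under scaling, so assume $\OPT=1$.

\paragraph{(I) Placements.}
For a placement $A$, the set $A^k$ is a prefix of $\pi(A)$ of length at most $k$. Hence
\begin{equation}\label{eq:place}
0\le G(A)\le F(\pi(A))\le1.
\end{equation}
For any set $A$ of pairs, $G((i,j)\mid A)=\sum_{k\ge i}\lambda_k\big(f_k(A^k\cup\{j\})-f_k(A^k)\big)$. This is nonnegative and nonincreasing in $A$, so $G$ is monotone and submodular. Fix an optimal permutation $\pi^*$ and put $o_i=(i,\pi^*_i)$. Adding $o_1,\dots,o_n$ to $A$ raises its value to at least $1$, and therefore
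\begin{equation}\label{eq:gap}
\sum_{i=1}^nG(o_i\mid A)\ge1-G(A).
\end{equation}

\paragraph{(II) The gain from one cell.}
By \eqref{eq:gap} with $A=\emptyset$, some $s=o_{i_0}$ has $G(\{s\})\ge1/n$. Consider the run that starts with this $s$. Choose the cells of its final draw in advance, without showing them to the algorithm. At any moment, let $B$ be the set of pairs written so far in those cells. This set only grows. It starts as $B_0=\{s\}$, and we call it $B_c$ once column $c$ is complete. Put $\eta=\sqrt{n/(4m)}$.

\begin{lemma}\label{lem:cell}
For $i\ne i_0$, filling cell $(i,c)$ increases $\E[G(B)]$ by at least $\big(\E[G(o_i\mid B_c)]-\eta\big)/(n-1)$.
\end{lemma}

\begin{proof}
Condition on the table just before this step. Let $B'$ be the current $B$ with row $i$ ignored, and let $\mu(v)=\E[G(v\mid B')]$ for $v\in\{i\}\times[n]$. The sets $A_l$ are independent copies of $B'$. Thus the algorithm chooses a maximizer $\hat v$ of an unbiased estimate $\hat\mu$ of $\mu$, and
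\[
\mu(\hat v)\ge\hat\mu(o_i)-\max_v|\hat\mu(v)-\mu(v)|.
\]
By \eqref{eq:place}, each $\hat\mu(v)$ averages $m$ independent numbers in $[0,1]$, so its variance is at most $1/(4m)$. The maximum above therefore has expectation at most $(\sum_v\operatorname{Var}\hat\mu(v))^{1/2}\le\eta$. It follows that $\E[\mu(\hat v)]\ge\mu(o_i)-\eta$.

The step changes $B$ exactly when $(i,c)$ is the chosen cell of row $i$, and then $B$ goes from $B'$ to $B'\cup\{\hat v\}$. This event has probability $1/(n-1)$. The event, the set $B'$, and the pair $\hat v$ are mutually independent, so the expected gain is $\E[\mu(\hat v)]/(n-1)$. Finally, $B'\subseteq B_c$ gives $\mu(o_i)\ge\E[G(o_i\mid B_c)]$. Averaging over the table proves the lemma.
\end{proof}

\paragraph{(III) The recurrence.}
Let $D_c=1-\E[G(B_c)]$, so that $D_0\le1-1/n$.

\begin{proof}[Proof of Theorem~\ref{thm}(a)]
Sum Lemma~\ref{lem:cell} over the $n-1$ rows $i\ne i_0$. Since $o_{i_0}\in B_c$, inequality \eqref{eq:gap} gives
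\[
D_{c-1}-D_c\ge\frac{D_c}{n-1}-\eta,\qquad\text{that is,}\qquad D_c\le\Big(1-\frac1n\Big)(D_{c-1}+\eta).
\]
We have $(1-1/n)^n\le e^{-1-1/(2n)}\le\frac1e\cdot\frac{2n}{2n+1}$ and $\eta=1/(\sqrt{32}\,n^2)\le1/(2en^2)$. Hence
\[
D_{n-1}\le\Big(1-\frac1n\Big)^n+(n-1)\eta\le\frac1e\Big(1-\frac1{2n+1}+\frac{n-1}{2n^2}\Big)\le\frac1e.
\]
The set $B_{n-1}$ is one of the final placements, so \eqref{eq:place} yields $\E[F(\hat\pi)]\ge\E[G(B_{n-1})]\ge1-1/e$. The algorithm evaluates $G$ a total of $O(n^{10})$ times, and each evaluation takes $n$ oracle calls.
\end{proof}

\section{Hardness of Approximation by a Direct Reduction}\label{sec:hard}

The hard instances have a single nonzero weight $\lambda_k$. They come from the following proposition.

\begin{proposition}\label{prop}
Given a Boolean formula $\varphi$ in $d\ge2$ variables, one can construct in deterministic polynomial time an integer $k\ge d$ and a circuit for a monotone submodular function $f:2^N\to[0,1]$, where $|N|\ge k$, with these properties.
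\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, then $f(S)=1$ for some $S$ of size $k$.
\item[(ii)] Otherwise, $f(S)\le1-(1-1/k)^k+2/d$ for every $S$ of size $k$.
\end{enumerate}
\end{proposition}

\subsection{Constructing the Function}

Set
\[
t=2d^{10},\qquad k=dt,\qquad M=dk,\qquad r=1-1/k.
\]
Choose a prime $q$ with $k<q\le2k$, and let $N=[k]\times\F_q$. For each satisfying assignment $w\in\{0,1\}^d$, let
\[
p_w(X)=\sum_{i=1}^dw_iX^{i-1}\in\F_q[X],\qquad O_w=\{(x,p_w(x)):x\in[k]\}.
\]
Each $O_w$ has $k$ items, and any two of these sets share fewer than $d$ items. Call $w$ \emph{heavy} for $S\subseteq N$ if $|S\cap O_w|>t$. Appendix~\ref{app} proves the following standard decoding fact.

\begin{lemma}\label{lem:decode}
If $|S|\le M$, then at most $2d^2$ assignments are heavy for $S$, and they can be listed in deterministic polynomial time.
\end{lemma}

For $S\subseteq N$, put $x_w=\max\{0,|S\cap O_w|-2t\}$ and $y_w=\max\{0,|S\cap O_w|/t-1\}$. Both vanish unless $w$ is heavy. Define
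\[
u(S)=r^{|S|}\prod_w\frac{1-x_w/k}{r^{x_w}},\qquad
P(S)=\frac1{t^2}\sum_{\{w,w'\}}y_w\,y_{w'}\,|S\cap O_w\cap O_{w'}|^2.
\]
The product runs over satisfying assignments, and the sum over unordered pairs of distinct ones. One can think of $u(S)$ as the share of shoppers whom $S$ fails to attract. It ordinarily decays geometrically, but inside $O_w$ it decays linearly after the first $2t$ items. The term $P$ is the correction for overlaps. Finally, let
\[
h(S)=1-u(S)-P(S)+\frac{2|S|}{M},\qquad
f(S)=\begin{cases}\min\{1,h(S)\}&\text{if }|S|\le M,\\ 1&\text{otherwise.}\end{cases}
\]

\subsection{Analyzing the Construction}

For distinct items $a,b\notin S$, write $\Delta g=g(S\cup\{a,b\})-g(S\cup\{a\})-g(S\cup\{b\})+g(S)$. A function $g$ is submodular if and only if $\Delta g\le0$ for all such $S,a,b$, and supermodular if and only if $\Delta g\ge0$ for all of them.

\begin{lemma}\label{lem:super}
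The function $u$ is decreasing with values in $(0,1]$, and $u+P$ is supermodular.
\end{lemma}

\begin{proof}
Fix $S,a,b$. Call $w$ \emph{active} if $|S\cap O_w|\ge2t$, and let $z_w=k-x_w\in[2t,k]$. Adding $a$ to $S$ multiplies $u$ by
\[
\rho_a=r\prod_{w\text{ active},\ a\in O_w}\frac{1-1/z_w}{r}.
\]
Each factor lies in $(0,1]$ and $u(\emptyset)=1$, which proves the first claim.

Let $J$ be the set of active $w$ with $a,b\in O_w$. Adding both items multiplies $u$ by
\[
\rho_a\rho_b\prod_{w\in J}\Big(1-\frac1{(z_w-1)^2}\Big).
\]
Indeed, for $w\in J$ we use the identity $1-2/z=(1-1/z)^2(1-(z-1)^{-2})$. An inactive $w$ ends with $x_w\le1$, so its factor in $u$ remains $1$. For every $w\in J$ we have $\rho_a,\rho_b\le1-1/z_w$, and so
\[
\frac{\Delta u}{u(S)}\ \ge\ (1-\rho_a)(1-\rho_b)-\sum_{w\in J}\frac{\rho_a\rho_b}{(z_w-1)^2}\ \ge\ (1-\rho_a)(1-\rho_b)-\sum_{w\in J}\frac1{z_w^2}.
\]
By the same bound, $(1-\rho_a)(1-\rho_b)$ is at least any one term of the last sum. Thus $\Delta u\ge0$ if $|J|\le1$, and $\Delta u\ge-(|J|-1)/t^2$ otherwise.

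Now consider $P$. If $g$ and $g'$ are nonnegative, nondecreasing, and supermodular, then so is $gg'$, and $\Delta(gg')\ge g(S)\Delta g'$. To see this, expand $\Delta(gg')$ in the values and the first and second differences of $g,g'$ at $S$; every term is nonnegative. Each of the three factors in a summand of $P$ has these properties, being a nonnegative, nondecreasing, convex function of $|S\cap T|$ for a fixed set $T$. Every summand therefore has a nonnegative second difference. When $w,w'\in J$, we have $y_wy_{w'}\ge1$ and the square has second difference $2$. Hence $\Delta P\ge|J|(|J|-1)/t^2$, which gives $\Delta(u+P)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Only heavy assignments contribute to $u$ and $P$. By Lemma~\ref{lem:decode}, we can therefore compute the rational number $f(S)$ from $\varphi$ and $S$ in polynomial time, which provides the circuit. Since $y_w\le d$, the same lemma shows that for $|S|\le M$,
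\[
0\le P(S)\le\frac{2d^4\cdot d^2\cdot d^2}{t^2}=\frac1M.
\]
As $u$ is decreasing, $h$ is increasing on sets of size at most $M$. Also $h(\emptyset)=0$, and $h(S)\ge1$ when $|S|=M$. So $f$ is monotone with values in $[0,1]$.

By Lemma~\ref{lem:super}, $h$ is submodular. For $|S|<M$, the gain in $f$ from adding $a$ is the smaller of $h(S\cup\{a\})-h(S)$ and $1-f(S)$. Both are nonnegative and nonincreasing in $S$. For $|S|\ge M$ the gain is zero. Hence $f$ is submodular.

If $w$ satisfies $\varphi$, no other assignment is heavy for $O_w$. Then $P(O_w)=0$ and $u(O_w)=r^{2t}\cdot2t/k\le2/d=2k/M$, so $f(O_w)=1$. If $\varphi$ is unsatisfiable, then $h(S)=1-r^k+2/d$ for every $S$ of size $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
Given $\varphi$, add unused variables until the bound in Proposition~\ref{prop}(ii) is below $\theta=1-1/e+\epsilon/2$. Take $N$ as the set of items, let every $f_i$ equal $f$, and let $\lambda_k=1$ be the only nonzero weight. A $(1-1/e+\epsilon)$-approximate permutation has value above $\theta$ exactly when $\varphi$ is satisfiable, so the algorithm decides SAT. If the guarantee holds only in expectation, then $F\le1$ implies that the value exceeds $\theta$ with probability at least $\epsilon/2$ on satisfiable formulas. It never does so on the others, and thus $\mathrm{SAT}\in\mathrm{RP}$.
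\end{proof}

\begin{remark}
Feige's theorem gives hardness even for explicitly listed coverage functions. Theorem~\ref{thm} concerns general monotone submodular functions, and our reduction does not prove that refinement.
\end{remark}

\section{Conclusion and Open Problems}

Both sides of the $1-1/e$ threshold for Problem~\ref{pbm} have elementary proofs. The guarantee follows from the classical greedy recurrence applied to one growing random set. The hardness follows from an explicit function whose submodularity is checked by computing second differences.

\paragraph{Future Directions.}
We chose Algorithm~\ref{alg} for the brevity of its analysis, and its running time is large. Can an equally short argument give exactly $1-1/e$ with a fast or deterministic algorithm? It would also be useful to know whether a correction like $P$ can weaken the assumption $\mathrm{NP}\ne\mathrm{RP}$ to $\mathrm{P}\ne\mathrm{NP}$ in the other hardness results of \citet{DVa}.

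\appendix
\section{Proof of Lemma~\ref{lem:decode}}\label{app}

We first interpolate, following \citet{Sudan}. A polynomial $Q\in\F_q[X,Y]$ with $\deg_XQ\le t/2$ and $\deg_YQ\le2d^2$ has more than $d^2t=M$ coefficients. Gaussian elimination therefore finds a nonzero such $Q$ that vanishes on $S$. If $w$ is heavy, then $Q(X,p_w(X))$ has more than $t$ roots and degree at most $t/2+2d^3\le t$, so it is the zero polynomial.

We then recover $w$ bit by bit, following \citet{RR}. For a nonzero polynomial $R(X,Y)$, let $R^*$ be $R$ divided by the largest power of $X$ that divides it. Build a tree of depth $d$ whose root has label $Q^*$. A node labeled $R$ has a child labeled $R(X,c+XY)^*$ for each $c\in\{0,1\}$ with $R(0,c)=0$. If $R(X,p(X))=0$ and $p=c+X\tilde p$, then $R(0,c)=0$ and the label of that child vanishes at $Y=\tilde p(X)$. Hence every heavy $w$ spells a path of length $d$ from the root.

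Define the \emph{weight} of a node labeled $R$ to be the degree of the nonzero polynomial $R(0,Y)$. Let $c$ be a root of this polynomial of multiplicity $\nu$. Write $R(X,c+Y)=\sum_jR_j(X)Y^j$, so that $R_\nu(0)\ne0$. Then
\[
R(X,c+XY)=\sum_jX^jR_j(X)Y^j
\]
is not divisible by $X^{\nu+1}$. In the child's label, all terms with $j>\nu$ thus remain divisible by $X$, so the child has weight at most $\nu$. Consequently the total weight of a level never increases, and it is at most $2d^2$. A node has at most as many children as its weight, so each level has at most $2d^2$ nodes.

The $Y$-degree of the labels stays at most $2d^2$, and their $X$-degree grows by at most $2d^2$ per level. The tree can therefore be built in polynomial time. It remains to test the at most $2d^2$ paths of length $d$, keeping those that satisfy $\varphi$ and are heavy for $S$. \qed

\end{document}
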